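\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25truemm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
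\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\length}{length}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\title[Taelman class groups in torsion towers]
{Iwasawa-type asymptotic formula for Taelman class groups in torsion towers of Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\fp$-power torsion points of a Drinfeld module of rank at least two without complex multiplication generate a tower $\{K_n\}$ whose Iwasawa algebra is neither commutative nor noetherian.
We prove an asymptotic formula for the $\fl$-parts of the Taelman class groups in this tower, for semistable modules and unramified primes $\fl$ satisfying an irreducibility condition.
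The $\mu$-invariant is determined: it vanishes unless the ratios of the periods generate fields of the smallest possible degree.
The error term is $O([K_n:K]/n^k)$ for every $k$, a bound that nonzero class groups never satisfy in cyclotomic towers.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%

\subsection{Growth of class groups in towers}

Iwasawa \cite{Iwa59} proved that the $p$-class groups in a $\Z_p$-extension of number fields have lengths $\mu p^n+\lambda n+\nu$ for large $n$.
His theorem, like the later estimates for $p$-adic Lie groups that begin with Harris \cite{Har79}, rests on the theory of modules over a noetherian Iwasawa algebra.
That theory gives the shape of the formula but says nothing about its leading coefficient.
The expectation that the leading term is as small as possible is expressed by Iwasawa's conjecture $\mu=0$, by Greenberg's conjectures \cite{Gre01} and, for torsion towers of elliptic curves, by the pseudo-nullity conjecture of Coates--Sujatha \cite{CS05}.

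\subsection{Taelman class groups}

Let $q$ be a power of a prime $p$, and put $A=\F_q[t]$ and $Q=\F_q(t)$.
Let $K/Q$ be a finite separable extension with ring of integers $\cO_K$.
We write $\theta$ for $t$ viewed in $K$, and $K_\infty=K\otimes_Q Q_\infty$.
To a Drinfeld $A$-module $E$ over $\cO_K$, Taelman \cite{Tae10} attached the finite $A$-module
\[
H(E/\cO_K)=E(K_\infty)/\bigl(E(\cO_K)+\exp_E(K_\infty)\bigr).
\]
Its Iwasawa theory was taken up by Higgins \cite{Hig21}.
Kataoka--Okumura \cite[Theorem 1.1]{KO25} showed that, in a finitely ramified $\Z_p$-extension unramified above a prime $\fl$ of $A$, the $\fl$-parts of these groups eventually have lengths $\mu p^n+\nu$.
They do not determine when $\mu$ vanishes.

At the end of \cite[\S4.1]{KO25} they point to $K(E[\fp^\infty])/K$ as a natural tower for the theory, and leave it aside because its Iwasawa algebra is not noetherian.
This tower is our subject.

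The earlier work that we know concerns rank one.
Angl\`es--Taelman \cite{AT15} treat the first layer of the Carlitz tower.
Angl\`es--Pellarin--Tavares Ribeiro \cite{APT16} interpolate the Carlitz class groups of cyclotomic fields by modules in several variables, and Angl\`es--Tavares Ribeiro \cite{ATR17} formulate Greenberg's conjectures for those modules.
Divisor class groups in rank one towers are studied in \cite{ABBL20} and \cite{BP22}.

\subsection{Main theorems}\label{ss:main}

Let $E$ be given by $\phi_t=\theta+c_1\tau+\dots+c_r\tau^r$ with $c_r\neq0$ and $r\ge2$.
We assume that $E$ has no complex multiplication, that is, its geometric endomorphism ring is $A$.
We also assume that $E$ is \emph{semistable}, by which we mean that $c_1,\dots,c_r$ generate the unit ideal of $\cO_K$.
Fix a prime $\fp$ of $A$ and set
\[
K_n=K(E[\fp^n]),\qquad \cK=\bigcup_n K_n,\qquad G=\Gal(\cK/K).
\]
By Pink \cite{Pin97}, $G$ is open in $\GL_r(A_\fp)$.
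The set $S$ of finite places of $K$ that ramify in $\cK$ consists of the divisors of $\fp c_r$ (see Lemma \ref{lem:finite}).

For an infinite place $v$ of $K$, let $\Lambda_v\subset K_v^{\sep}$ be the period lattice.
The field generated over $K_v$ by the ratios of periods has degree at least $r$ over $Q_\infty$.
We call $E$ \emph{imaginary} if this degree equals $r$ for every $v\mid\infty$.
This can happen without complex multiplication (Example \ref{eg:imag}).

Let $Z\subset G\cap\F_q^\times$ be the group generated by the scalars that occur in the Galois actions on the lattices $\Lambda_v$.
A superscript $-$ denotes the part of a module on which $Z$ acts through its inclusion in $\F_q^\times$.
Fix $n_0\ge1$ such that the infinite places of $K_{n_0}$ split completely in $\cK$.

We consider primes $\fl$ of $A$ with the following property, where $\cK'$ is the Galois closure of $\cK$ over $Q$.

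\begin{itemize}
\item[(Irr)] The representations $E^\sigma[\fl]$ of $\Gal(Q^{\sep}/\cK')$, indexed by the $Q$-embeddings $\sigma\colon K\to Q^{\sep}$, are absolutely irreducible and pairwise non-isomorphic.
\end{itemize}

When $K=Q$, this holds for every $\fl\neq\fp$ outside a finite set independent of $\fp$, by Pink--R\"utsche \cite{PR09}.
It holds for every $\fl\ne\fp$ if the adelic Galois image contains $\SL_r(\hat A)$.
For odd $q$ and $r\geq 3$, this is the case for a set of Drinfeld modules of density one \cite{Ray26}.

\begin{thm}\label{thm:main}
Let $\fl$ be a prime of $A$ that satisfies {\rm(Irr)} and lies below no place of $S$.
There is a rational number $\mu_\fl\ge0$ such that, for every $k\ge1$,
\[
\length_{A_\fl}H(E/\cO_{K_n})_\fl=\mu_\fl\,[K_n:K]+O\!\left(\frac{[K_n:K]}{n^k}\right).
\]
If $E$ is not imaginary, then $\mu_\fl=0$.
If $E$ is imaginary, then
\[
\mu_\fl=\frac{\length_{A_\fl}H_S(E/\cO_{K_{n_0}})^-_\fl}{[K_{n_0}:K]},
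\]
where $H_S$ is the $S$-modified class group of \cite{KO25}.
\end{thm}

Implied constants may depend on everything except $n$.
Theorem \ref{thm:main} is false without (Irr) (Example \ref{eg:red}).
For the class groups of the Carlitz module $C$, neither (Irr) nor semistability is needed, and there is no exceptional case.

\begin{thm}\label{thm:Carlitz}
Let $F$ be any Drinfeld module over $Q$ of rank at least two without complex multiplication, and put $K_n=Q(F[\fp^n])$.
Let $\fl\ne\fp$ be a prime at which $F$ has potentially good reduction.
Then, for every $k\geq 1$,
\[
\length_{A_\fl}H(C/\cO_{K_n})_\fl=O\bigl([K_n:Q]/n^k\bigr).
\]
\end{thm}

Over a commutative Iwasawa algebra in this setting, a saving of $n^k$ reflects a support of codimension $k$.
These bounds can therefore be read as saying that the Iwasawa module, apart from the minus part in the imaginary case, has infinite codimension.
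This is a non-commutative phenomenon.
In a cyclotomic tower, nonzero class groups have length at least a constant times the degree divided by a fixed power of $n$ (Proposition \ref{prop:lower}).

In the imaginary case we also obtain the leading term of the minus part at $\fp$.
Let $\fd_{K_n/Q}\subset A$ denote the discriminant.

\begin{thm}\label{thm:p}
If $E$ is imaginary, then
\[
\length_{A_\fp}H(E/\cO_{K_n})^-_\fp=\frac{\ord_\fp(\fd_{K_n/Q})}{2\,\#Z}+O([K_n:K]),
\]
and $\ord_\fp(\fd_{K_n/Q})\ge(n-1)[K_n:Q]$.
\end{thm}

We do not determine the growth of the rest of the $\fp$-part, nor that of the parts at the other primes below $S$.

\subsection{Strategy of the proof}

Galois descent alone gives only the bound $O([K_n:K])$.
To go further, we attach a class group $\sH(W)$ to each representation $W$ of $G$ in characteristic $p$.
Tensoring the regular representation with any representation gives a multiple of the regular representation.
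Hence one family of representations over a noetherian ring, whose class group has support of large codimension, bounds the class groups of all the layers.

The family is a tensor product of many copies of the Tate module, each with its own value of the uniformizer of $A_\fp$, twisted by cyclotomic characters.
The arithmetic input is Proposition \ref{prop:indep}.
It says that, at an irreducible member of the family, a large block of a presentation matrix of $\sH(W)$ is a matrix of independent variables.
This bounds the codimension from below by a rank of units.
Away from the origin every constituent of the family has large dimension, and so this rank is large.

Several ingredients have older models.
Differentials and the Cartier operator were used to describe class groups by Taelman \cite{Tae12}.
The last step of Proposition \ref{prop:indep} is the usual argument of Kummer theory \cite{Rib79}.
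Our family is a higher rank version of the twists in \cite{APT16}, and comparisons between level and weight in characteristic $p$ appear in \cite{Mar12}.
Lemma \ref{lem:inv} is a variant of the asymptotic freeness of tensor powers \cite{Bry95}.

\subsection{Structure of this paper}

Section \ref{sec:tower} collects the local properties of torsion towers.
Class groups with coefficients are constructed in \S\ref{sec:coef} and deformed in \S\ref{sec:def}.
The main theorems are proved in \S\ref{sec:proof}, and their hypotheses are discussed in \S\ref{sec:notes}.
Appendix \ref{sec:alg} contains the representation theory.

%%%%%%%%%%%%%%%%%%%%%%
\section{Torsion towers}\label{sec:tower}
%%%%%%%%%%%%%%%%%%%%%%

To treat Theorems \ref{thm:main} and \ref{thm:Carlitz} together, we allow the tower to come from a second Drinfeld module.
Let $F$ be a Drinfeld module over $K$ of rank $r\ge2$ without complex multiplication.
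Put $K_n=K(F[\fp^n])$, define $\cK$ and $G$ as before, and put $G_n=\Gal(\cK/K_n)$.
The group $G$ is open in $\GL_r(A_\fp)$, and $G_1$ is pro-$p$.

We write $G_L$ for the absolute Galois group of a field $L$, and $|\fp|=\#(A/\fp)$.
Unadorned tensor products are over $\F_q$, except in Appendix \ref{sec:alg}.
Standard facts on Drinfeld modules can be found in \cite{Pap23}.

\begin{defn}
For a place $v$ of $K$, let $m_v\le\infty$ be the order of the image in $\PGL_r(A_\fp)$ of a decomposition group $\Delta_v\subset G$.
\end{defn}

\subsection{Cyclotomic characters}\label{ss:cyc}

By the Weil pairing, $\det\colon G_K\to A_\fp^\times$ is the product of the Carlitz character and a character with values in $\F_q^\times$.
So the two have the same projection to $1+\fp A_\fp$.
It follows that $K_n$ contains the maximal $p$-extension $Q^{(n)}$ of $Q$ in $Q(C[\fp^n])$.

Write $A_\fp=\F_\fp[[\varpi]]$.
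The group $1+\fp A_\fp$ is the product of the copies of $\Z_p$ generated by the elements $1+b\varpi^i$, where $p\nmid i$ and $b$ runs over an $\F_p$-basis of $\F_\fp$.
The corresponding coordinates of $\det$ are homomorphisms $\psi_1,\psi_2,\ldots\colon G\to\Z_p$.
We put
\[
\kappa_J=\prod_{j=1}^J(1+T_j)^{\psi_j}\colon G\to\F_p[[T_1,\dots,T_J]]^\times .
\]

\begin{lem}\label{lem:cyc}
\begin{itemize}
\item[(1)] For each $J$ there is $0<\gamma\le 1$ such that $\kappa_J(g)\equiv1$ modulo $(T_1,\dots,T_J)^{\lceil\gamma n\rceil}$ for all $n\geq 1$ and $g\in G_n$.
\item[(2)] Let $a\in Q$ be regular outside $\fp$ and vanish at $\infty$, and let $y^q-y=a$.
Then $y\in\cK$, and the homomorphism $g\mapsto gy-y$ is a finite $\F_q$-linear combination of the $\psi_j \bmod p$.
\end{itemize}
\end{lem}

\begin{proof}
(1) In an element of $1+\fp^nA_\fp$, the exponent of $1+b\varpi^i$ is divisible by a power $p^s$ with $ip^s\ge n$.

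(2) The extension $Q(y)/Q$ is an abelian $p$-extension, unramified outside $\fp$ and split at $\infty$.
It therefore lies in some $Q^{(n)}$ by \cite{Hay74}.
\end{proof}

\subsection{Infinite places}\label{ss:inf}

Let $v\mid\infty$, and let $\Lambda_v$ be the period lattice of $F$.
The group $G_{K_v}$ acts on $\Lambda_v$ through a finite quotient, and the exponential identifies $\fa^{-1}\Lambda_v/\Lambda_v$ with $F[\fa]$ for every nonzero ideal $\fa$.
So this quotient is $\Delta_v$.
Its scalar elements form a subgroup $Z_v$ of $A^\times=\F_q^\times$, and $m_v=[\Delta_v:Z_v]$.
Let $Z$ be the group generated by all the $Z_v$.

An element of $\Delta_v$ fixes all ratios of periods exactly when it acts on $\Lambda_v$ by a homothety.
As $F$ has no complex multiplication, this means that it lies in $Z_v$.
Thus the ratios generate an extension of $K_v$ of degree $m_v$.
This field contains a discrete $A$-module of rank $r$, whence
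\begin{equation}\label{eq:inf}
r/m_v\le[K_v:Q_\infty].
\end{equation}
By definition, $F$ is imaginary when equality holds for every $v\mid\infty$.

\subsection{Finite places}

If $F$ has potentially good reduction at a finite place $v\nmid\fp$, then it acquires good reduction over a tame extension of $K_v$.
In that case $\cK/K$ is at most tamely ramified at $v$.
The other places behave as follows.

\begin{lem}\label{lem:finite}
Let $v$ be a finite place that divides $\fp$ or at which $F$ does not have potentially good reduction.
Then $m_v=\infty$, and the ramification index of $v$ in $K_n$ grows at least exponentially in $n$.
\end{lem}

\begin{proof}
We may replace $K_v$ by a finite separable extension.
Tate uniformization then gives an exact sequence
\[
0\to T_\fp F'\to T_\fp F\to\Lambda'\otimes_AA_\fp\to0,
\]
where $F'$ has good reduction and positive rank, and $G_{K_v}$ acts trivially on $\Lambda'$.

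Suppose $v\nmid\fp$.
Inertia acts by unipotent maps $1+f$, where $f$ runs over an additive subgroup of $\Hom_A(\Lambda',T_\fp F')$.
This subgroup is nonzero, because an unramified Tate module implies good reduction \cite{Tak82}.
It is stable under the Frobenius $\varphi$ of $T_\fp F'$, none of whose eigenvalues is a root of unity.
Choose $s\geq 1$ with $\varphi^s\equiv1\pmod\fp$, and take $f\ne0$ in the subgroup.
The $\fp$-adic valuations of $(\varphi^s-1)^jf$ increase strictly with $j$.
They increase at most linearly, since $\varphi^s-1$ is injective.
So the number of these elements that are $\F_p$-linearly independent modulo $\fp^n$ grows linearly in $n$.
Both claims follow.

Suppose $v\mid\fp$.
The second claim holds because $\fp$ is totally ramified in $Q^{(n)}$.
Let $h$ be the height of the reduction of $F'$.
If $h<r$, then inertia acts trivially on a nonzero free quotient of $T_\fp F$.
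Its image is then an infinite group containing no scalar other than $1$.

If $h=r$, choose nonzero points $x_n\in F[\fp^n]$ that are compatible under a generator of $\fp$.
By the Newton polygon, $v(x_{n+1})=v(x_n)/|\fp|^{r}>0$ for large $n$.
The image of $\Delta_v$ modulo $\fp^n$ therefore has order $\gg|\fp|^{rn}$, while there are fewer than $|\fp|^n$ scalars.
As $r\ge2$, we get $m_v=\infty$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Taelman class groups with coefficients}\label{sec:coef}
%%%%%%%%%%%%%%%%%%%%%%

Let $E$ be a Drinfeld module over $\cO_K$ of any rank $e\ge1$, with $\phi_t=\theta+c_1\tau+\dots+c_e\tau^e$.
In this section $\cK/K$ may be any Galois extension, with group $G$.
Let $S$ be a nonempty finite set of finite places containing all the finite places that are wildly ramified in $\cK$.
Let $\Sigma$ be the union of $S$ and the set of infinite places.

Let $\fl=(\ell)$ be a prime of $A$, with $\ell$ monic, that lies below no place of $S$.
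Fix a finite field $\F\supset\F_q$ and a root $\zeta\in\F$ of $\ell$.
We view $\F$ as an $A$-algebra by $t\mapsto\zeta$, and we put $d=[K:Q]$.

\subsection{The $S$-modified class groups}\label{ss:HS}

Let $L/K$ be a finite Galois subextension of $\cK$.
By \cite[\S\S3.2, 3.3]{KO25}, the group $H_S(E/\cO_L)$ is the inverse limit of the cokernels of the maps
\[
E(\cO_{L,S})\to \frac{E(L_\infty)}{\exp_E(L_\infty)}\oplus\bigoplus_{w\mid S}\frac{E(L_w)}{E(\fm_w^i)},
\qquad i\ge0 .
\]
As $\exp_E(L_\infty)$ is open in $L_\infty$, this is the quotient of the compact module
\[
P_L=E\Bigl(\bigoplus_{w\mid\Sigma}L_w\Big/\cO_{L,S}\Bigr)
\]
by the closure of the image of $\exp_E(L_\infty)$.
That closure is divisible, so
\begin{equation}\label{eq:modl}
H_S(E/\cO_L)/\fl=P_L/\fl .
\end{equation}

We use three facts from \cite[\S\S3.3, 3.4]{KO25}.
First, there is an exact sequence
\begin{equation}\label{eq:HS}
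\bigoplus_{w\mid S}E(\cO_L/w)_\fl\to H_S(E/\cO_L)_\fl\to H(E/\cO_L)_\fl\to0 .
\end{equation}
In particular the middle term is finite.
Second, the trace identifies $H_S(E/\cO_L)$ with the $\Gal(L'/L)$-coinvariants of $H_S(E/\cO_{L'})$ for finite Galois subextensions $L\subset L'\subset\cK$.
Third, the trace is surjective on unmodified class groups for every finite separable extension.

\subsection{Finite coefficients}

Let $\cB$ be the integral closure of $\cO_{K,S}$ in $\cK$.
For a finite $\F$-vector space $W$ with a continuous action of $G$, put
\[
D(W)=(W\otimes\cB)^G,\qquad D_v(W)=D(W)\otimes_{\cO_{K,S}}K_v,\qquad
P(W)=\bigoplus_{v\in\Sigma}D_v(W)\Big/D(W).
\]
By Noether's theorem on tame extensions, each $\cO_{L,S}$ is projective over $\F_q[\Gal(L/K)]$.
These three functors are therefore exact.
The group $P(W)$ is compact.
By Galois descent,
\[
D(W)\otimes_{\cO_{K,S}}K^{\sep}=W\otimes K^{\sep},\qquad D_v(W)=(W\otimes K_v^{\sep})^{G_{K_v}}.
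\]
We let $\tau$ act trivially on $W$ and by the $q$-th power map on the other factors.
This gives an $\F$-linear operator
\[
\Phi=\phi_t-\zeta=(\theta-\zeta)+c_1\tau+\dots+c_e\tau^e .
\]

\begin{defn}
Put $\sU(W)=\Ker(\Phi\mid P(W))$ and $\sH(W)=\Cok(\Phi\mid P(W))$.
\end{defn}

A short exact sequence of representations gives a six-term exact sequence by the snake lemma.
In particular $\sH$ is right exact.
The map $x\mapsto\sum_g g\otimes gx$ identifies $\F\otimes\cO_{L,S}$ with $D(\F[\Gal(L/K)])$, so \eqref{eq:modl} gives
\begin{equation}\label{eq:regular}
\sH(\F[\Gal(L/K)])\simeq H_S(E/\cO_L)\otimes_A\F .
\end{equation}
Under this isomorphism, multiplication by a central element of $G$ on the left corresponds to the action of its inverse on the right.

\begin{lem}\label{lem:Euler}
The spaces $\sU(W)$ and $\sH(W)$ are finite, and
\[
\dim_\F\sU(W)-\dim_\F\sH(W)=d\dim_\F W .
\]
\end{lem}

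\begin{proof}
Near $0$, the map $\Phi$ is the composite of multiplication by $\theta-\zeta$ and a bijective isometry.
So it is an open endomorphism of the compact group $P(W)$ with discrete kernel.
Its kernel and cokernel are finite, and $\#\sU(W)/\#\sH(W)$ is the factor by which $\theta-\zeta$ multiplies Haar measure on $\bigoplus_{v\in\Sigma}D_v(W)$.

The $K_v$-linear determinant of $\theta-\zeta$ on $D_v(W)$ is the power of $\ell(\theta)$ of degree $\dim_{\F_q}W$.
It is a unit at the places of $S$.
The product of its normalized absolute values at the infinite places is $(\#W)^d$.
\end{proof}

\subsection{Families}

Let $(R,\fm)$ be a complete noetherian local $\F$-algebra with finite residue field.
A \emph{family over $R$} is a free $R$-module $W$ of finite rank with a continuous $R$-linear action of $G$.
We define $\sU(W)$ and $\sH(W)$ as the inverse limits of their values on $W/\fm^i W$.

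\begin{prop}\label{prop:matrix}
There is a complex $R^a\to R^b$, given by a matrix with entries in $\fm$, with the following property.
For every $R$-module $Y$ of finite length, the kernel and cokernel of $Y^a\to Y^b$ are $\sU(W\otimes_RY)$ and $\sH(W\otimes_RY)$, functorially and compatibly with connecting maps.
We have $a-b=d\rank_RW$.
\end{prop}

\begin{proof}
Put $R_i=R/\fm^i$ and $P_i=P(W/\fm^iW)$.
The functor $Y\mapsto P(W\otimes_RY)$ on finite $R_i$-modules is exact and $R_i$-linear.
Hence it equals $P_i\otimes_{R_i}Y$, and $P_i$ is flat, so free, over the artinian ring $R_i$.

Choose a basis of a complement of $\Ker\Phi$ in $P_1$, and lift it compatibly to all the $P_i$.
The lifts span a free summand $P_i'$, which $\Phi$ maps isomorphically onto a free summand of $P_i$.
The complexes $P_i/P_i'\to P_i/\Phi P_i'$ consist of free modules of finite rank by Lemma \ref{lem:Euler}.
They are compatible as $i$ varies, and their differentials vanish modulo $\fm$.
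Their inverse limit has the required properties.
\end{proof}

In particular $\sU(W)$ and $\sH(W)$ are the kernel and cokernel of this complex.
The formation of $\sH(W)$ commutes with local homomorphisms $R\to R'$ of such algebras.

%%%%%%%%%%%%%%%%%%%%%%
\section{Cyclotomic deformations}\label{sec:def}
%%%%%%%%%%%%%%%%%%%%%%

We keep the notation of \S\ref{sec:coef}, and take $\cK$ to be the torsion tower of $F$.
In this section and in \S\ref{ss:upper} we assume that $S$ contains all divisors of $\fp c_e$ and that $E$ and $\fl$ satisfy (Irr).

Let $V$ be the kernel of $\Phi$ on $\F\otimes K^{\sep}$.
Since $\Phi$ divides $\phi_\ell$, it is surjective on $\F\otimes K^{\sep}$, and $V$ is the $\zeta$-eigenspace of $t$ on $\F\otimes E[\fl]$.
Thus $V\simeq E[\fl]\otimes_A\F$ has dimension $e$.

Let $\fo\supset\F$ be a complete discrete valuation ring with finite residue field, uniformizer $\pi$ and fraction field $\fk$.
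Let $W$ be a family over $\fo$.
We put $\fo_i=\fo/\pi^i$, $W_i=W/\pi^iW$, $W_\fk=W\otimes_\fo\fk$, and
\begin{equation}\label{eq:rho}
\rho(W_\fk)=d\dim W_\fk-\sum_{v\in\Sigma}\dim(W_\fk\otimes_\F V)^{G_{K_v}} .
\end{equation}

\subsection{The Kummer map}

Fix an embedding $Q^{\sep}\subset Q_\fp^{\sep}$.
Put
\[
D_i=D(W_i)\otimes_{\cO_{K,S}}K,\qquad
\overline D_i=D_i\otimes_QQ^{\sep}\simeq\bigoplus_{\sigma\colon K\to Q^{\sep}}W_i\otimes Q^{\sep}.
\]
The operator $\Phi$ is surjective on $\overline D_i$ and commutes with $G_Q$.
Its kernel is $M_i=\bigoplus_\sigma W_i\otimes_\F V^\sigma$, the representation of $G_Q$ induced from $W_i\otimes_\F V$.
Put $M=\varprojlim M_i$.

Let $u\in\sU(W)$.
Lift it to elements $(u_v)_{v}\in\bigoplus_{v\in\Sigma} D_v(W_i)$, compatibly in $i$, and set $u_v=0$ for $v\notin\Sigma$.
For a place $\fq$ of $Q$, write $u_\fq=(u_v)_{v\mid\fq}\in D_i\otimes_QQ_\fq$.
There is $\epsilon\in D(W_i)$ with $\Phi u_v=\epsilon$ for all $v\in\Sigma$.

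All solutions of $\Phi x=\epsilon$ in $D_i\otimes_QQ_\fp^{\sep}$ lie in $\overline D_i$, and $u_\fp$ is one of them.
So $g\mapsto gu_\fp-u_\fp$ is a continuous cocycle on $G_Q$ with values in $M$.
Its class defines an $\fo$-linear map
\[
\delta\colon\sU(W)\to H^1(G_Q,M).
\]

\begin{lem}\label{lem:Kummer}
\begin{itemize}
\item[(1)] The image of $\delta$ has rank at least $\rank_\fo\sH(W)+\rho(W_\fk)$.
\item[(2)] If $W_\fk$ is absolutely irreducible, then so is $M_\fk=M\otimes_\fo\fk$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Suppose $\delta(u)=0$.
For each $i$, the equation $\Phi x=\epsilon$ has a solution $x\in D_i$.
Then $\phi_\ell(x)\in D(W_i)$.
The leading coefficient of $\phi_\ell$ is a unit of $\cO_{K,S}$, so $x\in D(W_i)$.
Thus $u$ is represented modulo $\pi^i$ by the elements $u_v-x\in(W_i\otimes_\F V)^{G_{K_v}}$.
By compactness, $u$ lies in the image of $\bigoplus_{v\in\Sigma}(W\otimes_\F V)^{G_{K_v}}$.
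Since $\rank\sU(W)=\rank\sH(W)+d\rank W$, the claim follows.

(2) We may extend scalars.
The group $G_{\cK'}$ acts trivially on $W$ and on its conjugates.
By (Irr), a $G_Q$-stable subspace of $M_\fk$ therefore has the form $\bigoplus_\sigma Y_\sigma\otimes_\F V^\sigma$ with $Y_\sigma\subset W_\fk$.
Stability under $G_K$ forces $Y_{\mathrm{id}}$ to be $0$ or $W_\fk$, and $G_Q$ permutes the summands transitively.
\end{proof}

\subsection{First-order deformations}

Let $\psi\colon G\to\F_q$ be a continuous homomorphism.
Let $g\in G$ act on $W[\varepsilon]$, where $\varepsilon^2=0$, by $(1+\varepsilon\psi(g))g$.
This is an extension of $W$ by $W$.
Its connecting map
\[
\beta_\psi\colon\sU(W)\to\sH(W)
\]
is $\F_q$-linear in $\psi$.
We write $\beta_j$ for the map attached to $\psi_j\bmod p$.

\begin{prop}\label{prop:indep}
Suppose that $W_\fk$ is absolutely irreducible.
Let $u_1,\dots,u_b\in\sU(W)$ have $\fo$-linearly independent images under $\delta$.
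If $\lambda_1,\dots,\lambda_b\in\Hom_\fo(\sH(W),\fo)$ satisfy
\[
\sum_{s=1}^b\lambda_s(\beta_ju_s)=0\qquad\text{for all }j\ge1,
\]
then $\lambda_1=\dots=\lambda_b=0$.
\end{prop}

\begin{proof}
We write $\Res_\fq$ for the residue at a place $\fq$ of $Q$ followed by the trace to $\F_q$.
Let $\cC$ be the $\log_pq$-th iterate of the Cartier operator.
It satisfies $\cC(f^q\eta)=f\,\cC\eta$ and $\Res_\fq\cC\eta=\Res_\fq\eta$.
We extend both maps $\fo_i$-linearly to differentials with coefficients in $\fo_i$.

\emph{Step 1: a formula for the connecting map.}
A linear form $\lambda$ on $\sH(W)$ induces a continuous $\fo_i$-linear map $P(W_i)\to\fo_i$.
The group $P(W_i)$ is a quotient of the adelic space of $D_i$ modulo $D_i$.
By residue duality, there is a unique $\fo_i\otimes Q$-linear map $\omega\colon D_i\to\fo_i\otimes\Omega_Q$ such that
\[
\lambda(x)=\sum_\fq\Res_\fq\omega(x_\fq).
\]
These maps are compatible as $i$ varies.
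Define
\[
\xi_\lambda(x)=\sum_{0\le j<h\le e}\cC^j\omega(c_h\tau^hx).
\]
This expression makes sense on $D_i\otimes_QQ_\fq$ and on $\overline D_i$.
On the latter it defines an $\fo_i$-linear, $G_Q$-equivariant map to $\fo_i\otimes\Omega_{Q^{\sep}}$.

Let $a$ and $y$ be as in Lemma \ref{lem:cyc}(2), and put $\psi(g)=y-gy$.
Since $y\in\cB$, multiplication by $1+\varepsilon y$ identifies $D(W_i)[\varepsilon]$ with $D(W_i[\varepsilon])$.
Under this identification $\tau^h$ becomes $(1+\varepsilon(y^{q^h}-y))\tau^h$, and $y^{q^h}-y=\sum_{j<h}a^{q^j}$.
So $\beta_\psi u$ is represented by $\sum_{j<h}a^{q^j}c_h\tau^hu$.
Consequently
\begin{equation}\label{eq:beta}
\lambda(\beta_\psi u)\equiv\sum_\fq\Res_\fq\bigl(a\,\xi_\lambda(u_\fq)\bigr)\pmod{\pi^i}.
\end{equation}

\emph{Step 2: a local differential is global.}
Put $\eta_\fq=\sum_s\xi_{\lambda_s}(u_{s,\fq})$, which is zero for almost all $\fq$.
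The hypothesis, Lemma \ref{lem:cyc}(2) and \eqref{eq:beta} give $\sum_\fq\Res_\fq(a\eta_\fq)=0$ for all $a$ as above.

Since $H^1(\mathbb P^1,\Omega(\infty))=0$, there is $\eta\in\fo_i\otimes\Omega_Q$ such that $\eta_\fq-\eta$ is regular at every finite $\fq$ and has at most a simple pole at $\infty$.
By the residue theorem,
\[
0=\sum_\fq\Res_\fq\bigl(a(\eta_\fq-\eta)\bigr)=\Res_\fp\bigl(a(\eta_\fp-\eta)\bigr).
\]
The functions $a$ have arbitrary polar parts at $\fp$, so $\eta_\fp=\eta$.
In particular $\eta_\fp$ is fixed by $G_Q$, that is,
\begin{equation}\label{eq:cocycle}
\sum_s\xi_{\lambda_s}(gu_{s,\fp}-u_{s,\fp})=0\qquad(g\in G_Q).
\end{equation}

\emph{Step 3: each $\xi_{\lambda_s}$ vanishes on $M$.}
Consider the equivariant $\fo$-linear map
\[
\Xi\colon M^b\to\varprojlim_i\,(\fo_i\otimes\Omega_{Q^{\sep}}),\qquad(x_s)_s\mapsto\sum_s\xi_{\lambda_s}(x_s).
\]
Its target is torsion-free.
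If $\Xi\ne0$, its kernel spans a proper $G_Q$-stable subspace of $M_\fk^b$.
By Lemma \ref{lem:Kummer}(2), this subspace satisfies a relation $\sum_s\alpha_sx_s=0$ with $\alpha_s\in\fo$ not all zero.
Then \eqref{eq:cocycle} gives $\sum_s\alpha_s\delta(u_s)=0$, a contradiction.
Hence $\Xi=0$.

\emph{Step 4: if $\xi_\lambda$ vanishes on $M$, then $\lambda=0$.}
We work in one summand $W_i\otimes Q^{\sep}$ of $\overline D_i$ and omit $\sigma$ from the notation.
For $w\in W_i$ and $x\in V\subset\F\otimes Q^{\sep}$, we have
\begin{equation}\label{eq:top}
0=\xi_\lambda(xw)=\sum_{h=1}^e\tau^h(x)\sum_{j=0}^{e-h}\cC^j\bigl(c_{h+j}\,\omega(w)\bigr).
\end{equation}
By the Moore determinant, the maps $\tau^h$ with $h\ge1$ span $\Hom_{\F_q}(E[\fl],Q^{\sep})$ over $Q^{\sep}$.
They therefore generate $\Hom_\F(V,\F\otimes Q^{\sep})$, which is free of rank $e$ over $\F\otimes Q^{\sep}$.
The relations $\tau^h\Phi=0$ on $V$ show that $\tau,\dots,\tau^e$ already generate it, so they form a basis.

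It follows that every inner sum in \eqref{eq:top} vanishes.
For $h=e$ this says $c_e\,\omega(w)=0$.
Thus $\omega=0$ for every $i$, and $\lambda=0$.
\end{proof}

\subsection{Codimension of the support}

Write $T=(T_1,\dots,T_J)$, and let $W(\kappa_J)$ be the family $W[[T]]$ over $\fo[[T]]$ twisted by $\kappa_J$.
We give the empty set infinite codimension.

\begin{prop}\label{prop:codim}
Let $k\ge0$.
Suppose that $\rho(W')\ge k$ for every composition factor $W'$ of $W$ over an algebraic closure of $\fk$.
Then, for large $J$, the support of $\sH(W(\kappa_J))_{(T)}$ has codimension greater than $k$ in $\Spec\fo[[T]]_{(T)}$.
\end{prop}

\begin{proof}
A finite extension of $\fk$ does not change the codimension.
After such an extension, $W$ has a filtration by saturated subfamilies whose quotients are absolutely irreducible over $\fk$.
As $\sH$ is right exact, we may assume that $W_\fk$ is absolutely irreducible.
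Put $h=\rank_\fo\sH(W)$.
If $h=0$, the localization vanishes, so assume $h\ge1$.

The ring $\fo[[T]]_{(T)}$ is regular, with parameters $T_1,\dots,T_J$ and residue field $\fk$.
Localize the complex of Proposition \ref{prop:matrix} and remove its contractible summand.
We obtain a presentation matrix with $h$ rows and entries in the maximal ideal.
Its linear part is
\[
\sum_{j\le J}T_j\beta_j,\qquad\text{where }\beta_j\colon\sU(W)\otimes_\fo\fk\to\sH(W)\otimes_\fo\fk .
\]

By Lemma \ref{lem:Kummer}(1), we can choose the basis of the source so that its first $h+k$ members have independent images under $\delta$.
Consider the $h(h+k)$ entries of the corresponding columns.
The space of linear relations among their linear parts decreases with $J$, and the intersection of these spaces is zero by Proposition \ref{prop:indep}.

So for large $J$ these entries are part of a regular system of parameters.
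The maximal minors of such an $h\times(h+k)$ matrix generate an ideal of height $k+1$ \cite[Theorem 2.5]{BV88}.
This ideal annihilates the cokernel.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Iwasawa-type asymptotic formula}\label{sec:proof}
%%%%%%%%%%%%%%%%%%%%%%

\subsection{The upper bound}\label{ss:upper}

We keep the assumptions of \S\ref{sec:def}.

\begin{thm}\label{thm:upper}
\begin{itemize}
\item[(1)] Suppose that
\begin{equation}\label{eq:ineq}
\sum_{v\in\Sigma}\frac e{m_v}<[K:Q].
\end{equation}
Then $\length_{A_\fl}H_S(E/\cO_{K_n})_\fl=O([K_n:K]/n^k)$ for every $k$.
\item[(2)] Suppose that $E=F$, and let $\chi\colon Z\to\F_q^\times$ be a character.
Omit from the sum in \eqref{eq:ineq} those $v\mid\infty$ for which $\chi|_{Z_v}$ is not the inclusion.
If the resulting inequality holds, then the same bound holds for the $\chi$-part of $H_S(E/\cO_{K_n})_\fl$.
\end{itemize}
\end{thm}

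\begin{proof}
Let $B_n$ be $\F[G/G_n]$ in case (1), and its $\chi^{-1}$-part in case (2).
Fix $k\ge1$.

\emph{Step 1: the family.}
Let $N$ be a large multiple of $q-1$.
Enlarge $\F$ so that it contains $\F_\fp$ as an $\F_q$-subalgebra and so that Lemma \ref{lem:forms} provides linear forms $z_1,\dots,z_N$ in $R_0=\F[[x_1,\dots,x_k]]$.
Let $\bT_{z_i}$ be the base change of $T_\fp F$ along the $\F_\fp$-algebra map $A_\fp\to R_0$ with $\varpi\mapsto z_i$.
Put
\[
\bT=\bT_{z_1}\otimes_{R_0}\dots\otimes_{R_0}\bT_{z_N},\qquad W=B_1\otimes_\F\bT .
\]
Since $q-1$ divides $N$, the group $Z$ acts trivially on $\bT$.

Let $R_0\to\fo$ be a local $\F$-algebra homomorphism that does not kill all the $x_j$.
By Lemmas \ref{lem:forms} and \ref{lem:dense}, each absolute composition factor $W'$ of $W\otimes_{R_0}\fk$ is the tensor product of some representation with at least $N-3k$ of the $\bT_{z_i}$, where these $z_i$ are nonzero in $\fo$.
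In particular $\dim W'\ge r^{N-3k}$.

A non-scalar element of $G$ remains non-scalar on each of these $\bT_{z_i}$.
Lemma \ref{lem:inv}, applied to $G_{K_v}$, therefore gives
\[
\dim(W'\otimes_\F V)^{G_{K_v}}\le\bigl(e/m_v+o(1)\bigr)\dim W'\qquad(N\to\infty),
\]
uniformly in the homomorphism and in $W'$.
In case (2), an element of $G_{K_v}$ that maps to $c\in Z_v$ acts on $W'\otimes_\F V$ by $\chi(c)^{-1}c$.
So the invariants vanish at the omitted places.

By \eqref{eq:rho} and \eqref{eq:ineq}, we can thus fix $N$ so that
\begin{equation}\label{eq:large}
\rho(W')\ge k\quad\text{for all such homomorphisms and all }W'.
\end{equation}

\emph{Step 2: its class group has small support.}
Put $R_J=R_0[[T_1,\dots,T_J]]$ and $X_J=\sH(W(\kappa_J))$.
We claim that, for some $J$, the support of $X_J$ has codimension at least $k$.

Let $Y_J$ be the union of the components of the support of codimension less than $k$, and suppose that no $Y_J$ is empty.
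We have $X_{J+1}/T_{J+1}X_{J+1}=X_J$.
By the principal ideal theorem, $Y_{J+1}\cap\{T_{J+1}=0\}\subset Y_J$.
So the closed subsets $Y_J\cap\{T=0\}$ of $\Spec R_0$ decrease with $J$, and hence stabilize.
Each has dimension at least $1$, because $\dim Y_J\ge J+1$.
They therefore contain a common prime $\mathfrak P$ with $\dim R_0/\mathfrak P=1$.

Let $\fo$ be the normalization of $R_0/\mathfrak P$.
It is finite over $R_0/\mathfrak P$, so $\fo[[T]]$ and $(R_0/\mathfrak P)[[T]]$ have the same localization at $(T)$.
This localization is the quotient of the regular local ring $(R_J)_{(\mathfrak P,T)}$ by $k-1$ members of a regular system of parameters.
Using the principal ideal theorem again, we see that the support of $X_J\otimes_{R_J}\fo[[T]]_{(T)}$ has codimension less than $k$ for every $J$.
This contradicts \eqref{eq:large} and Proposition \ref{prop:codim}.

\emph{Step 3: the number of generators.}
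Fix $J$ as in Step 2, and let $\fm$ be the maximal ideal of $R_J$.
Put $\nu=\lceil\gamma n\rceil$, with $\gamma$ as in Lemma \ref{lem:cyc}(1).
Then $G_n$ and $Z$ act trivially on $Y=\bT(\kappa_J)/\fm^\nu$.
Hence
\[
B_n\otimes_\F Y\simeq B_n^{\oplus\dim Y}.
\]
On the other hand, $G_1/G_n$ is a $p$-group.
Inducing a composition series of $\F[G_1/G_n]$ shows that $B_n$ has a filtration with $[K_n:K_1]$ quotients, each isomorphic to $B_1$.
We also have $\sH(B_1\otimes_\F Y)=X_J/\fm^\nu X_J$.
Right exactness of $\sH$ now gives
\[
\dim Y\cdot\dim\sH(B_n)\le[K_n:K_1]\cdot\dim(X_J/\fm^\nu X_J).
\]
By the Hilbert--Samuel theorem, $\dim Y\gg\nu^{k+J}$ and $\dim(X_J/\fm^\nu X_J)\ll\nu^J$.
Thus
\begin{equation}\label{eq:gens}
\dim\sH(B_n)=O([K_n:K]/n^k).
\end{equation}
By \eqref{eq:regular}, the left side is the minimal number of generators of the $A_\fl$-module in the theorem.

\emph{Step 4: the exponent.}
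Let $I$ be the augmentation ideal of $\F_p[G_1/G_n]$.
We have $[G_i,G_j]\subset G_{i+j}$ and $G_i^p\subset G_{pi}$, so the $n$-th dimension subgroup of $G_1/G_n$ is trivial.
By Jennings \cite{Jen41}, $I^s=0$ once $s>(p-1)\sum_i i\,d_i$, where $p^{d_i}$ is the order of the $i$-th quotient of the dimension series.
Here $\sum_id_i=O(n)$, so we can take $s=O(n^2)$.

Let $\ell^a$ annihilate $H_S(E/\cO_{K_1})_\fl$, and write $H=H_S(E/\cO_{K_n})_\fl$.
Descent gives $\ell^aH\subset IH$, whence $\ell^{as}H=0$.
Together with \eqref{eq:gens}, this bounds the length by $O([K_n:K]/n^{k-2})$.
As $k$ is arbitrary, the theorem follows.
\end{proof}

\subsection{The minus part}\label{ss:minus}

Now let $E=F$ be imaginary, in the setting of \S\ref{ss:main}.
Put $L=K_{n_0}$, and let $n\ge n_0$.
For an $\cO_L$-lattice $\cM$ with compatible semilinear actions of $\tau$ and $Z$, put $\cM_\infty=\cM\otimes_{\cO_L}L_\infty$.
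Let $U(\cM)$ and $H(\cM)$ be the kernel and cokernel of
\[
E(\cM)\to E(\cM_\infty)/\exp_E(\cM_\infty).
\]

\begin{lem}\label{lem:units}
The module $U(\cO_{K_n})^-$ is finite.
\end{lem}

\begin{proof}
By \cite[Theorem 1]{Tae10}, $\exp_E^{-1}(\cO_{K_n})$ is an $A$-lattice in $K_{n,\infty}$.
Its minus part thus has rank $[K_n:Q]/\#Z$.
The module $U(\cO_{K_n})$ is the quotient of this lattice by the kernel of $\exp_E$.

That kernel is the sum, over $v\mid\infty$, of the modules induced from $\Lambda_v$ along $\Delta_v\subset G/G_n$.
Since $\Delta_v\cap Z=Z_v$ acts on $\Lambda_v$ through its inclusion in $\F_q^\times$, the minus part of the kernel has rank
\[
\sum_{v\mid\infty}r\,[G/G_n:Z\Delta_v]=\frac{[K_n:K]}{\#Z}\sum_{v\mid\infty}\frac r{m_v}=\frac{[K_n:Q]}{\#Z}.\qedhere
\]
\end{proof}

For a prime $\fq$ of $A$, put
\[
h_\fq(\cM)=\length H(\cM)^-_\fq-\length U(\cM)^-_\fq .
\]

\begin{prop}\label{prop:RH}
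There are $Z$-stable nonzero ideals $\fa_j\subset\cO_L$, for $1\le j\le[K_n:L]$, such that $\prod_j\fa_j^2=\fd_{K_n/L}$ and, for every $\fq$,
\[
h_\fq(\cO_{K_n})=[K_n:L]\,h_\fq(\cO_L)+\sum_j\length E(\cO_L/\fa_j)^-_\fq .
\]
They are the successive quotients of a filtration of $\cO_{K_n}$ by $\cO_L$-submodules stable under $\tau$ and $Z$.
\end{prop}

\begin{proof}
The group $\Gamma=\Gal(K_n/L)$ is a $p$-group.
So $\F_q[\Gamma]$ has a filtration by left ideals $I_j$ with trivial one-dimensional quotients.
Put
\[
L_j=(I_j\otimes K_n)^\Gamma\subset(\F_q[\Gamma]\otimes K_n)^\Gamma\simeq K_n .
\]
These $L$-subspaces are stable under $\tau$ and $Z$, and $L_j/L_{j-1}\simeq L$ compatibly with both actions.
Let $\fa_j\subset L$ be the image of $\cO_{K_n}\cap L_j$.
It is a $Z$-stable fractional ideal.
It is closed under $q$-th powers, and so it is integral.

Choose $y_j\in L_j$ mapping to $1$.
Then $y_j^q\equiv y_j\pmod{L_{j-1}}$.
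Hence the nonzero determinant $\det(gy_j)_{g\in\Gamma,\,j}$ equals its own $q$-th power, so it lies in $\F_q^\times$.
This gives $\fd_{K_n/L}=\prod_j\fa_j^2$.

The infinite places of $L$ split completely in $K_n$.
Therefore $L_j\otimes_LL_\infty\simeq I_j\otimes L_\infty$, compatibly with $\tau$ and with the inclusions.
So the filtration splits at infinity, and $\cM\mapsto E(\cM_\infty)/\exp_E(\cM_\infty)$ is exact on it.
The snake lemma and Lemma \ref{lem:units} give $h_\fq(\cO_{K_n})=\sum_jh_\fq(\fa_j)$.
Finally, the exact sequence
\begin{equation}\label{eq:five}
0\to U(\fa)\to U(\cO_L)\to E(\cO_L/\fa)\to H(\fa)\to H(\cO_L)\to0
\end{equation}
for a nonzero $Z$-stable ideal $\fa$ shows that $h_\fq(\fa_j)=h_\fq(\cO_L)+\length E(\cO_L/\fa_j)^-_\fq$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We take $F=E$.
By semistability, $E$ does not have potentially good reduction at any divisor of $c_r$.
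So $m_v=\infty$ for all $v\in S$, by Lemma \ref{lem:finite}.

If $E$ is not imaginary, then \eqref{eq:ineq} follows from \eqref{eq:inf}.
Theorem \ref{thm:upper}(1) and \eqref{eq:HS} give the formula with $\mu_\fl=0$.

Let $E$ be imaginary, so that the two sides of \eqref{eq:ineq} are equal.
A character $\chi$ of $Z$ other than the inclusion differs from it on some $Z_v$.
By Theorem \ref{thm:upper}(2), its part is absorbed by the error term.
It remains to treat the minus part.

Condition (Irr) gives $E(\cK)[\fl]=0$, so the finite modules $U(\cO_{K_n})^-$ have trivial $\fl$-parts.
Let $\fs$ be the product of the primes of $L$ above $S$.
For such a prime $w$ and $i\ge1$, the ring $A$ acts on $E(w^i/w^{i+1})$ through $t\mapsto\theta$, so this module has no $\fl$-part.
The ideals $\fa_j$ divide the discriminant, so they are supported above $S$.
Hence
\[
\length E(\cO_L/\fa_j)^-_\fl=\length E(\cO_L/\fs)^-_\fl-\length E(\fa_j/\fs\fa_j)^-_\fl .
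\]
The sum over $j$ of the last terms is $\length E(\cO_{K_n}/\fs\cO_{K_n})^-_\fl$.
This is at most the sum of the degrees of the residue fields of $K_n$ above $S$.
By Lemma \ref{lem:finite}, it is exponentially smaller than $[K_n:K]$.

Proposition \ref{prop:RH} now gives
\[
\length H(E/\cO_{K_n})^-_\fl=[K_n:L]\bigl(\length H(E/\cO_L)^-_\fl+\length E(\cO_L/\fs)^-_\fl\bigr)+O\bigl([K_n:K]/n^k\bigr).
\]
We have $H_S(E/\cO_L)=\varprojlim_iH(\fs^i)$.
So by \eqref{eq:five} the expression in parentheses is $\length H_S(E/\cO_L)^-_\fl$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Carlitz}]
Take $K=Q$ and $E=C$, so that $e=c_e=1$ and (Irr) is automatic.
Let $S$ consist of $\fp$ and the primes at which $F$ does not have potentially good reduction.
By Lemma \ref{lem:finite} and \eqref{eq:inf}, the left side of \eqref{eq:ineq} is $1/m_\infty\le1/r<1$.
Theorem \ref{thm:upper}(1) and \eqref{eq:HS} finish the proof.
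\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:p}]
As $G$ is open, $E(K_n)[\fp^\infty]=E[\fp^n]$ for large $n$.
So $U(\cO_{K_n})^-_\fp$ has length $O(n)$.

For $i\geq 1$, the two $A$-module structures on $w^i/w^{i+1}$ agree.
Moreover $\cO_L^-$ is an invertible module over the integers of the fixed field $L^Z$.
A $Z$-stable ideal supported above $S$ differs by a bounded factor from an ideal extended from $L^Z$.
Therefore
\[
\length E(\cO_L/\fa_j)^-_\fp=\frac{\ord_\fp(N_{L/Q}\fa_j)}{\#Z}+O(1),
\]
uniformly in $j$ and $n$.
The formula follows from Proposition \ref{prop:RH} and the transitivity of discriminants.

Normalize valuations so that $\fp$ has valuation $1$.
The different of $Q(C[\fp^n])/Q$ has valuation $n-1/(|\fp|-1)$ \cite{Hay74}.
That of the tame extension $Q(C[\fp^n])/Q^{(n)}$ has valuation at most $1-1/(|\fp|-1)$.
So the different of $Q^{(n)}/Q$ has valuation at least $n-1$.
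As $Q^{(n)}\subset K_n$, the last assertion follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Notes on the hypotheses}\label{sec:notes}
%%%%%%%%%%%%%%%%%%%%%%

\subsection{Cyclotomic towers}

\begin{prop}\label{prop:lower}
Let $E$ be any Drinfeld module over $\cO_K$, and let $\fl\ne\fp$ satisfy $H(E/\cO_K)_\fl\ne0$.
Put $L_n=KQ^{(n)}$.
Then there is $s\ge0$ such that
\[
\length_{A_\fl}H(E/\cO_{L_n})_\fl\gg[L_n:K]/n^s .
\]
\end{prop}

\begin{proof}
We apply \S\ref{sec:coef} to $\bigcup_nL_n$, with $S$ the set of $\fp$-adic places.
Consider the regular representation as a family over $R=\F[\Gal(L_n/K)]$.
By Proposition \ref{prop:matrix}, $\sH(R)$ is the cokernel of a $b\times a$ matrix with entries in the augmentation ideal.
The numbers $a$ and $b$ do not depend on $n$, and $b\ge1$.

The exponent of $\Gal(L_n/K)$ is less than $pn$, so each entry $f$ satisfies $f^{pn}=0$.
The quotient of $R$ by all the entries therefore has dimension at least $[L_n:K]/(pn)^{ab}$, and $\sH(R)$ surjects onto it.
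The first term of \eqref{eq:HS} is bounded, since $\fp$ is totally ramified in $Q^{(n)}$.
We conclude by \eqref{eq:regular}.
\end{proof}

Thus the bound $O([K_n:K]/n^k)$ for all $k$ holds in a rank one torsion tower only when the $\fl$-parts vanish.
The proposition can also be applied over any layer of the towers in Theorems \ref{thm:main} and \ref{thm:Carlitz}.
By surjectivity of the trace, the $\fl$-parts in those theorems either vanish for all $n$ or have exponentially growing lengths.

\subsection{Examples}

We take $K=Q$ and $r=2$.
Each of the following modules is semistable with a place of bad reduction, so it has no complex multiplication.

\begin{eg}
Let $q$ be odd, let $\fl=(t)\ne\fp$, and let
\[
\phi_t=\theta-\theta^{2q-1}\tau+(\theta+1)\tau^2 .
\]
The form $x\mapsto\Res_\infty(x\,d\theta)$ on $Q_\infty/A$ vanishes on the image of $\phi_t$.
So $H(E/A)_\fl\ne0$.

The polynomial $\phi_t(x)/x$ is Eisenstein at $\theta$.
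Hence inertia at $\theta$ acts on $E[t]$ through a non-split Cartan subgroup.
Some points of $E[t]$ have absolute value $|\theta|^{2/q}$ at infinity, so $q$ divides the order of the local Galois image there.
It follows that $m_\infty\ge q>2$, and that the Cartan subgroup is not normal in the global image.
All the inertia groups above $\theta$ lie in $G_\cK$, so the image of $G_\cK$ contains two distinct non-split Cartan subgroups.
This gives (Irr).
We obtain
\[
|\fp|^n/n^s\ll\length_{A_\fl}H(E/\cO_{K_n})_\fl\ll|\fp|^{4n}/n^k
\]
for some $s$ and all $k$.
\end{eg}

\begin{eg}\label{eg:imag}
Let $\phi_t=\theta+\tau-\theta\tau^2$.
By Hensel's lemma, if $c\in\F_{q^2}[[1/\theta]]$, then all $q^2$ solutions of $\phi_t(x)=c$ lie in the same ring.
So this ring contains $E[t^\infty]$, and $\#\Delta_\infty\le2$.
By \eqref{eq:inf}, $E$ is imaginary and $Z$ is trivial.
In this case Theorem \ref{thm:p} describes the whole $\fp$-part, for every $\fp$.
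\end{eg}

\begin{eg}\label{eg:red}
Let $q\ge3$, let $\fl=(t)\ne\fp$, and let
\[
\phi_t=(\tau-1)(a\tau-\theta),\qquad a=\theta^{q+1}+1 .
\]
The tower is unramified at $\fl$.
Some points of $E[t]$ have absolute value $|\theta|^{-(q+1)/q}$, so $m_\infty\ge q$ and $E$ is not imaginary.

The module $H(E/\cO_{K_n})/t$ surjects onto the cokernel of $\tau-1$ on $K_{n,\infty}/\cO_{K_n}$.
By the argument of Lemma \ref{lem:Euler}, this cokernel has the same order as the kernel.
The kernel contains $(\bigoplus_{w\mid\infty}\F_q)/\F_q$.
So the length of the $\fl$-part is at least $[K_n:Q]/\#\Delta_\infty-1$.
Hence (Irr) cannot be dropped from Theorem \ref{thm:main}.
\end{eg}

\appendix

%%%%%%%%%%%%%%%%%%%%%%
\section{The algebraic lemmas}\label{sec:alg}
%%%%%%%%%%%%%%%%%%%%%%

Let $G$ be an open subgroup of $\GL_r(\F_\fp[[\varpi]])$, and let $G_1$ be the kernel of reduction modulo $\varpi$ on $G$.
Let $\fo\supset\F\supset\F_\fp$ and $\fk$ be as in \S\ref{sec:def}.
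Given $z_1,\dots,z_N$ in the maximal ideal of $\fo$, we call an index $i$ \emph{isolated} if $z_i\ne0$ and
\[
z_i^{p^a}\ne z_j^{p^b}\qquad\text{for all }j\ne i\text{ and all }a,b\ge0 .
\]

\begin{lem}\label{lem:forms}
Let $k,N\geq 1$, and let $\F$ be large enough.
There are $\F$-linear forms $z_1,\dots,z_N$ in $k$ variables with the following property.
For every $\fo$ and every nonzero $k$-tuple in its maximal ideal, the values of the forms have at least $N-3k$ isolated indices.
\end{lem}

\begin{proof}
Put $z_0=0$.
Consider a forest with $k$ edges on the vertex set $\{0,\dots,N\}$.
The differences $z_i-z_j$ along its edges can be prescribed arbitrarily.
So their determinant is a nonzero polynomial in the coefficients of the forms.
For large $\F$, we can choose the forms so that none of these finitely many determinants vanishes.

Divide the given tuple by a coordinate of least valuation and reduce it to the residue field.
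Let $\bar z_0,\dots,\bar z_N$ be the resulting values.
The graph that joins indices with equal values contains no forest with $k$ edges.
Hence at most $2(k-1)$ vertices lie on an edge, and at most $k-1$ indices $j\ge1$ have $\bar z_j=0$.

Let $i\ge1$ lie on no edge, so that $\bar z_i\ne0$.
Suppose that $z_i^{p^a}=z_j^{p^b}$ with $j\neq i$.
If $\bar z_j\neq 0$, comparing valuations gives $a=b$ and $z_i=z_j$, which is excluded.
So $\bar z_j=0$.
For the same reason, each such $j$ is related in this way to at most one such $i$.
The count follows.
\end{proof}

Let $\iota_i\colon\F_\fp[[\varpi]]\to\fo$ be the $\F_\fp$-algebra map with $\varpi\mapsto z_i$.
In the next lemma, $\bT_{z_i}$ denotes the resulting $r$-dimensional representation of $G$ over an algebraic closure $\bar\fk$.

\begin{lem}\label{lem:dense}
Let $B$ be a finite-dimensional representation of $G/G_1$ over $\bar\fk$.
Let $\Pi$ be the tensor product of the $\bT_{z_i}$ over the isolated indices.
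Then every composition factor of $B\otimes\bT_{z_1}\otimes\dots\otimes\bT_{z_N}$ has the form $\Pi\otimes Y$ for some representation $Y$ of $G$.
\end{lem}

\begin{proof}
Let $\mathbf G$ be the Zariski closure of the image of $G_1$ in $\GL_r^N$.
For some $m\ge1$, the group $G_1$ contains all elementary matrices with off-diagonal entry in $(\varpi^m)$.
The Zariski closure of $\{(\iota_j(b))_j\mid b\in(\varpi^m)\}$ is a subgroup of $\mathbb G_a^N$.
It is therefore defined by additive polynomials $\sum_{j,a}\gamma_{j,a}X_j^{p^a}$.

If $z_j=0$, then $\iota_j$ vanishes on $(\varpi^m)$.
Otherwise the maps $\iota_j^{p^a}$ are characters of the multiplicative semigroup $(\varpi^m)\setminus\{0\}$.
For isolated $i$, each $\iota_i^{p^a}$ differs from all the other characters in this list.
By linear independence of characters, $\gamma_{i,a}=0$ for all $a$.
So the closure contains the $i$-th coordinate axis.

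Consequently $\mathbf G$ contains the product of the groups $\SL_r$ at the isolated indices.
This product acts irreducibly on $\Pi$, and trivially on the tensor product $Y_0$ of the remaining factors.
Every $G$-stable subspace of $\Pi\otimes Y_0$ is stable under $\mathbf G$.
It thus has the form $\Pi\otimes Y_1$, and $Y_1$ is then $G$-stable.
\end{proof}

\begin{lem}\label{lem:inv}
Let $\Delta$ be a group, and let $V_1,\dots,V_s$ be $r$-dimensional representations of $\Delta$ over an infinite field.
Suppose that there are $g_1,\dots,g_m\in\Delta$ such that $g_a^{-1}g_b$ is non-scalar on every $V_i$ whenever $a\ne b$.
Then, for every nonzero finite-dimensional representation $Y$,
\[
\frac{\dim(V_1\otimes\dots\otimes V_s\otimes Y)^\Delta}{\dim(V_1\otimes\dots\otimes V_s\otimes Y)}\le\frac1m+(1-r^{-m})^{\lfloor s/m\rfloor}.
\]
\end{lem}

\begin{proof}
We argue by induction on $s$.
The claim is trivial for $s<m$.
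For $s\ge m$, put $P=V_1\otimes\dots\otimes V_m$ and $\Pi=V_{m+1}\otimes\dots\otimes V_s$.

For $i\le m$, choose $f_i\in V_i^*$ such that $g_1f_i,\dots,g_mf_i$ are nonzero and pairwise non-proportional.
This only requires avoiding finitely many proper subspaces.
Put $f=f_1\otimes\dots\otimes f_m$.
The vectors $g_1f,\dots,g_mf$ are linearly independent.
Indeed, given $a$, choose on each $V_b^*$ a linear form that is nonzero on $g_af_b$ and, if $b\ne a$, kills $g_bf_b$.
The product of these forms kills $g_bf$ exactly when $b\ne a$.

So $f$ generates a subrepresentation $P'\subset P^*$ of some dimension $m'\ge m$.
The invariants in question form the space $\Hom_\Delta(P^*,\Pi\otimes Y)$.
A homomorphism from $P'$ is determined by the image of $f$, so
\[
\dim\Hom_\Delta(P',\Pi\otimes Y)\le\dim(\Pi\otimes Y).
\]
Put $\alpha=(1-r^{-m})^{\lfloor s/m\rfloor-1}$.
The induction hypothesis gives
\[
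\dim\Hom_\Delta(P^*/P',\Pi\otimes Y)\le(1/m+\alpha)(r^m-m')\dim(\Pi\otimes Y).
\]
The ratio in the lemma is therefore at most
\[
\frac{1+(1/m+\alpha)(r^m-m)}{r^m}\le\frac1m+(1-r^{-m})\alpha .\qedhere
\]
\end{proof}

\end{document}
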